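\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathscr{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\es{\varnothing}
\def\wh#1{\widehat{#1}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\id{id}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Maximally homogeneous semigroups from first principles]{Maximally homogeneous semigroups and \\ inverse semigroups from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

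\begin{abstract}
Hall's universal group is a homogeneous direct limit of finite symmetric groups. Dolinka and Gray found its counterparts for semigroups and inverse semigroups: there is exactly one maximally homogeneous direct limit $\cT$ of finite full transformation semigroups $\cT_n$, and exactly one maximally homogeneous direct limit $\cI$ of finite symmetric inverse semigroups $\cI_n$. Their proof combines a generalisation of Fra\"\i ss\'e's theorem with the amalgamation theorems of Shoji and of T.\,E.\ Hall, Okni\'nski and Putcha. We give a short elementary proof which assumes none of these results. The key observation is that, when $\cT_n$ acts on a finite set, the induced action on the power set is determined up to isomorphism by the action of the permutations and the supports of the points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

In 1959 Philip Hall \cite{PHall} constructed a countable locally finite group $\cU$ which contains every finite group, and in which every isomorphism between finite subgroups extends to an automorphism. These properties determine $\cU$, and it is the union of a chain of finite symmetric groups. Behind its existence lies the fact that two finite groups can be amalgamated, inside a finite group, over any common subgroup.

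Finite semigroups cannot always be amalgamated \cite[Section~9.4]{CP}, and neither can finite inverse semigroups \cite{H87}. The most one can ask of a universal locally finite semigroup is therefore that it be homogeneous with respect to the \emph{amalgamation bases}, the finite semigroups over which finite amalgamation is always possible. Answering a question of Droste, Dolinka and Gray \cite{DG} proved that, up to isomorphism, exactly one direct limit $\cT$ of full transformation semigroups $\cT_n$ achieves this. They proved the same for inverse semigroups, obtaining a limit $\cI$ of symmetric inverse semigroups $\cI_n$, and went on to study the structure of $\cT$ and $\cI$.

Their proof of existence and uniqueness quotes three results.
\begin{itemize}
\item A generalisation of Fra\"\i ss\'e's theorem to classes with a distinguished notion of substructure.
\item The theorem that a finite inverse semigroup whose principal ideals form a chain, such as $\cI_n$, is an amalgamation base for finite inverse semigroups. This comes from work of T.\,E.\ Hall \cite{H78,H87} and of Okni\'nski and Putcha \cite{OP}.
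\item Shoji's theorem that $\cT_n$ is an amalgamation base for finite semigroups; see \cite{Shoji}. The criterion of \cite{OP} does not cover this case, since it requires the complex semigroup algebra to be semisimple.
\end{itemize}
The real difficulty is in the last two. The purpose of this article is to give a proof which is short even with this difficulty included. It uses no linear representations, no structure theory of semigroups and no model theory. Apart from elementary facts about group actions and inverse semigroups, we quote only the theorems of Cayley and Vagner--Preston.

Here is the idea. To amalgamate $S$ and $T$ over $U\in\{\cT_n,\cI_n\}$, we must make them act faithfully on one finite set so that the two actions of $U$ coincide. A point of a set on which $U$ acts has a \emph{support}, a subset of $\{1,\dots,n\}$. We start with any two faithful actions and add points, in increasing order of the size of their supports, until the actions have the same supports and the same behaviour under permutations. For $\cI_n$ this is already enough. For $\cT_n$ the two actions may still differ on the singular maps. Instead of repairing this, we pass to the power sets, where a triangular change of variables removes the difference.

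Several ingredients are borrowed. Comparing two representations along a chain of ideals is in the tradition of \cite{H87,OP}. Lemma~\ref{lem_groups} rests on B.\,H.\ Neumann's amalgamation of finite groups \cite{Neumann}, and Lemma~\ref{lem_pad} on the Sch\"utzenberger representation \cite[Section~3.5]{CP}. Supports are familiar from Trnkov\'a's work on set functors \cite{Trnkova}. Lemma~\ref{lem_EZ} is modelled on the fact, related to the Eilenberg--Zilber lemma \cite{EZ}, that degenerate simplices with the same faces are equal. Section~\ref{sec_limit} is Fra\"\i ss\'e's usual argument \cite[Section~7.1]{Hodges}. The step we believe to be new is Proposition~\ref{pro_power}, although we have not been able to compare it with the details of Shoji's argument.

The article has six sections. Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_main} states the main theorems. We amalgamate over $\cI_n$ in Section~\ref{sec_bal} and over $\cT_n$ in Section~\ref{sec_power}. In Section~\ref{sec_limit} we construct $\cT$ and $\cI$ and prove that they are unique.

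\section{Preliminaries}\label{sec_prelim}

\subsection{Limit semigroups and amalgamation}

Maps are composed from left to right. We put $[n]=\{1,\dots,n\}$, and write $\cT_n$, $\cI_n$ and $\cS_n$ for the semigroups of all transformations, all partial bijections and all permutations of $[n]$. For $r\le n$ we regard $\cS_r$ as the subgroup of $\cS_n$ fixing every point outside $[r]$.

A \emph{full transformation limit semigroup} is the union of a chain of semigroups $M_1\le M_2\le\cdots$ with $M_i\cong\cT_{n_i}$ and $n_1<n_2<\cdots$. It is countable and locally finite. By Cayley's Theorem it is also \emph{universal}: every finite semigroup embeds in it. Replacing $\cT_{n_i}$ by $\cI_{n_i}$ defines a \emph{symmetric inverse limit semigroup}, which is universal for finite inverse semigroups by the Vagner--Preston Theorem \cite[Theorem~5.1.7]{Howie}.

A finite semigroup $U$ is an \emph{amalgamation base} if any two finite semigroups containing $U$ have embeddings into a common finite semigroup which agree on $U$. The class of these is denoted by $\cB$. Reading ``inverse semigroup'' for ``semigroup'' throughout gives the class $\cA$.

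\subsection{Actions}

For a semigroup $S$, an \emph{$S$-set} is a finite set with a right action of $S$. It is \emph{faithful} if distinct elements of $S$ act differently; for finite $S$, an example is $S^1$ under right multiplication. The identity of a monoid is not required to act trivially, except when we speak of an action of a group. For a finite group $G$, counting orbits of each type gives the \emph{cancellation law}: if $X\sqcup Y\cong X'\sqcup Y'$ and $Y\cong Y'$ as $G$-sets, then $X\cong X'$.

\begin{lem}\label{lem_groups}
Let $G$ be a common subgroup of finite groups $H$ and $H'$. For any $H$-set $W$ and any $H'$-set $W'$ there are an $H$-set $Z$ and an $H'$-set $Z'$ such that $W\sqcup Z\cong W'\sqcup Z'$ as $G$-sets.
\end{lem}

\begin{proof}
Free $G$-sets of equal size are isomorphic, so a set $\Omega$ of size $|H||H'|$ carries free actions of $H$ and $H'$ which agree on $G$. For $K\le H$ and $\omega\in\Omega$, the subset $\omega K$ has stabiliser $K$ in $H$. Hence every transitive $H$-set occurs in the power set of $\Omega$, and the same holds for $H'$. So a disjoint union $Y$ of sufficiently many copies of this power set contains $W$ as an $H$-subset and $W'$ as an $H'$-subset. Take $Z=Y\setminus W$ and $Z'=Y\setminus W'$.
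\end{proof}

\section{Maximally homogeneous semigroups}\label{sec_main}

Let $M$ be a semigroup and $B$ a finite semigroup. We say that $\Aut(M)$ \emph{acts homogeneously on copies of $B$} if every isomorphism between two copies of $B$ in $M$ extends to an automorphism of $M$. We shall also use the following extension property.
\begin{itemize}
\item[(E$_B$)] For every finite $C\ge B$, every embedding $B\to M$ extends to an embedding $C\to M$.
\end{itemize}
The next observation is essentially \cite[Propositions~3.1 and~3.2]{DG}.

\begin{pro}\label{pro_max}
Let $M$ be a universal locally finite semigroup, and suppose that $\Aut(M)$ acts homogeneously on copies of $B$. Then $M$ satisfies \emph{(E$_B$)}, and $B\in\cB$. The same is true for inverse semigroups, with $\cA$ in place of $\cB$.
\end{pro}

\begin{proof}
Given an embedding $f:B\to M$ and a finite $C\ge B$, choose any embedding $g:C\to M$. The isomorphism $bg\mapsto bf$ $(b\in B)$ extends to some $\alpha\in\Aut(M)$, and $g\alpha$ extends $f$. This is (E$_B$). Given finite $S,T\ge B$, extend one embedding $B\to M$ both to $S$ and to $T$. The two images generate a finite semigroup, so $B$ is an amalgamation base.
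\end{proof}

Accordingly, a universal locally finite semigroup $M$ is called \emph{maximally homogeneous} if $\Aut(M)$ acts homogeneously on copies of every $B\in\cB$. For inverse semigroups one uses $\cA$. We shall prove the following results, which are \cite[Theorems~3.3 and~3.4]{DG}.

\begin{thm}\label{main_sem}
A maximally homogeneous full transformation limit semigroup $\cT$ exists, and any two such semigroups are isomorphic.
\end{thm}

\begin{thm}\label{main_inv}
A maximally homogeneous symmetric inverse limit semigroup $\cI$ exists, and any two such inverse semigroups are isomorphic.
\end{thm}

\section{Balanced actions and amalgamation over $\cI_n$}\label{sec_bal}

Throughout this section $n\ge2$, the monoid $U$ is either $\cT_n$ or $\cI_n$, and $\iota$ is its identity element.

\subsection{Supports}

Let $X$ be a $U$-set and let $x\in X\iota$. A set $A\subseteq[n]$ \emph{supports} $x$ if $xu=xv$ whenever $u,v\in U$ have the same restriction to $A$.

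\begin{lem}\label{lem_supp}
Every $x\in X\iota$ has a least supporting set $\supp(x)$. Moreover:
\begin{itemize}
\item[(i)] if $e\in U$ is an idempotent with image $A$, then $Xe$ is the set of all $x\in X\iota$ with $\supp(x)\subseteq A$;
\item[(ii)] $\supp(xu)\subseteq\supp(x)u$ for all $u\in U$, with equality if $u\in\cS_n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $e$ be as in (i). It agrees with $\iota$ on $A$, and $eu=ev$ whenever $u$ and $v$ agree on $A$. So $A$ supports $x$ if and only if $xe=x$.

Certainly $[n]$ supports $x$. We claim that if $A$ and $B$ do, then so does $A\cap B$. In $\cI_n$ this holds because $\id_A\id_B=\id_{A\cap B}$. In $\cT_n$, given $u,v$ which agree on $A\cap B$, choose $w$ agreeing with $u$ on $A$ and with $v$ on $B$; then $xu=xw=xv$. Thus $\supp(x)$ exists and (i) holds.

If $v,w$ agree on $\supp(x)u$ then $uv,uw$ agree on $\supp(x)$. This gives the inclusion in (ii). For $u\in\cS_n$, apply it also to $xu$ and $u^{-1}$.
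\end{proof}

\begin{dfn}
Put $X_{\le r}=\{x\in X\iota:\ |\supp(x)|\le r\}$. Two $U$-sets $X,X'$ are \emph{$r$-balanced} if some bijection $X_{\le r}\to X'_{\le r}$ preserves supports and commutes with $\cS_n$. They are \emph{balanced} if they are $n$-balanced and $|X|=|X'|$.
\end{dfn}

Thus balanced $U$-sets can be identified in such a way that the subset $X\iota$, the supports of its points, and the action of $\cS_n$ on it are the same for both.

\subsection{Balancing two actions}

The next lemma allows us to add points with supports of size $r$, at the cost of a single fixed point among the smaller supports.

\begin{lem}\label{lem_pad}
Let $S\ge U$ be a finite semigroup, let $e\in U$ be an idempotent with image $[r]$, where $r\ge1$, and let $H$ be the group of units of $eSe$. For every $H$-set $Z$ there is an $S$-set $P$, with a point $0$ fixed by $S$, such that $Pe\cong Z\sqcup\{0\}$ as $H$-sets and $P_{\le r-1}=\{0\}$.
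\end{lem}

\begin{proof}
Let $R=\{a\in eS:\ e\in aS\}$ be the $\R$-class of $e$. The group $H$ permutes both $R$ and $eS\setminus R$ by left multiplication, and $eS\setminus R$ is closed under right multiplication by $S$. Also $R\cap Se=H$, since a right invertible element of the finite monoid $eSe$ is a unit.

Let $P$ consist of a fixed point $0$ and the classes $[z,a]$ of pairs $(z,a)\in Z\times R$ under the identifications $[zh,a]=[z,ha]$ $(h\in H)$. By the remarks just made,
\[
[z,a]s=\begin{cases}[z,as]&\text{if }as\in R,\\ 0&\text{otherwise}\end{cases}
\]
defines an action of $S$. The non-zero points of $Pe$ are the points $[z,h]=[zh,e]$ with $h\in H$, and they form a copy of the $H$-set $Z$.

Suppose that $P_{\le r-1}$ has a non-zero point. Applying a permutation, we may assume that its support is contained in $[r]\setminus\{i\}$ for some $i\in[r]$. By Lemma~\ref{lem_supp}(i) the point has the form $[z,e]$. Choose $u\in U$ which fixes every $j\ne i$ and omits $i$ from its image. Then $[z,e]u=[z,e]$, which forces $eu\in H$. So $e$ is a power of $eu$. This is impossible, as $i$ lies in the image of $e$ but not in that of $u$.
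\end{proof}

\begin{pro}\label{pro_bal}
For any finite semigroups $S,T\ge U$ there are a faithful $S$-set $X$ and a faithful $T$-set $X'$ which are balanced as $U$-sets.
\end{pro}

\begin{proof}
We begin with $X=S^1$ and $X'=T^1$ and enlarge them by disjoint unions, which preserves faithfulness. The points of empty support are those fixed by $U$, so by adding fixed points we can make $X$ and $X'$ $0$-balanced.

Suppose that they are $(r-1)$-balanced, where $1\le r\le n$. Choose an idempotent $e\in U$ with image $[r]$. The groups of units $H$ of $eSe$ and $H'$ of $eTe$ have the common subgroup $G=e\cS_r$, and for $g\in\cS_r$ the element $eg$ acts as $g$ on $Xe$ and on $X'e$. Lemma~\ref{lem_groups} gives an $H$-set $Z$ and an $H'$-set $Z'$ with $Xe\sqcup Z\cong X'e\sqcup Z'$ as $G$-sets. Adjoin to $X$ and $X'$ the sets which Lemma~\ref{lem_pad} provides for $Z$ and $Z'$. Each of $X_{\le r-1}$ and $X'_{\le r-1}$ gains just one fixed point, so the enlarged sets are still $(r-1)$-balanced, and now $Xe\cong X'e$ as $\cS_r$-sets.

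In $Xe$ and $X'e$, the points whose supports are proper subsets of $[r]$ form isomorphic $\cS_r$-sets, by $(r-1)$-balance. Cancelling them leaves an isomorphism $\beta$ between the $\cS_r$-sets of points with support exactly $[r]$. Every point with a support of size $r$ has the form $xg$, where $\supp(x)=[r]$ and $g\in\cS_n$. Two such expressions $xg$ and $yh$ give the same point if and only if $gh^{-1}$ agrees on $[r]$ with some $k\in\cS_r$ satisfying $xk=y$. This holds in both $X$ and $X'$, so $xg\mapsto(x\beta)g$ is a well-defined bijection between their points with supports of size $r$. It preserves supports and commutes with $\cS_n$. Hence $X$ and $X'$ are $r$-balanced.

After the step $r=n$, adjoin to each of $X$ and $X'$ a non-empty set which the whole semigroup maps to one of its points. This adds one fixed point to each of $X\iota$ and $X'\iota$, and the sizes can be chosen to give $|X|=|X'|$.
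\end{proof}

\subsection{Amalgamation over $\cI_n$}

\begin{thm}\label{thm_In}
We have $\cI_n\in\cA$ for all $n\ge2$.
\end{thm}

\begin{proof}
Let $S,T\ge\cI_n$ be finite inverse semigroups, and take $X,X'$ from Proposition~\ref{pro_bal}. We convert the actions into partial bijections as in the proof of the Vagner--Preston Theorem. For $s\in S$ let $\bar s$ be the restriction of $x\mapsto xs$ to $Xss^{-1}$. It is injective, being undone by $s^{-1}$. A point $x$ lies in the domain of $\bar s\bar t$ when $xss^{-1}=x$ and $xstt^{-1}=xs$. Since idempotents commute, this is equivalent to $xst(st)^{-1}=x$. Thus $s\mapsto\bar s$ is a homomorphism. If $\bar s=\bar t$, then the commuting idempotents $ss^{-1}$ and $tt^{-1}$ have the same image in $X$, so they act in the same way. Hence $xs=(xss^{-1})\bar s=(xtt^{-1})\bar t=xt$ for all $x$, and $s=t$.

So $S$ embeds in the symmetric inverse semigroup on $X$, and likewise $T$ embeds in that on $X'$. For $u\in\cI_n$, the domain of $\bar u$ is $\{x\in X\iota:\ \supp(x)\subseteq\dom u\}$ by Lemma~\ref{lem_supp}(i), and there $\bar u$ acts as any permutation extending $u$. The same description applies in $X'$. Once the balanced sets $X$ and $X'$ are identified, the two embeddings therefore agree on $\cI_n$.
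\end{proof}

\section{Power sets and amalgamation over $\cT_n$}\label{sec_power}

We view the power set of an $S$-set $X$ as the set $\Z_2^X$ of functions $\phi:X\to\Z_2$, which we write to the left of their arguments. The rule $(s\phi)(x)=\phi(xs)$ defines a left action of $S$ on $\Z_2^X$, and this is faithful if $X$ is.

\begin{pro}\label{pro_power}
If $X$ and $X'$ are balanced $\cT_n$-sets, then the left actions of $\cT_n$ on $\Z_2^X$ and $\Z_2^{X'}$ are isomorphic.
\end{pro}

The isomorphism will not in general be linear. To define it we need one lemma. For $A\subseteq[n]$ put
\[
\partial A=\{y\in X\iota:\ \supp(y)\subsetneq A\}.
\]
For distinct $a,b\in A$ let $t_{ab}\in\cT_n$ send $a$ to $b$ and fix all other points. By Lemma~\ref{lem_supp}(ii), $t_{ab}$ sends every point supported by $A$ into $\partial A$. Given $\phi\in\Z_2^X$, we call $t_{ab}$ \emph{$(\phi,A)$-neutral} if
\[
\phi(yt_{ab})=\phi(y)\quad\text{for all }y\in\partial A.
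\]

\begin{lem}\label{lem_EZ}
If $\supp(x)=A$, then $\phi(xt)$ takes the same value for all $(\phi,A)$-neutral maps $t$.
\end{lem}

\begin{proof}
Let $t_{ab}$ be neutral. As $t_{ba}t_{ab}=t_{ab}$, for all $y\in\partial A\cup\{x\}$ we have
\[
\phi(yt_{ba})=\phi(yt_{ba}t_{ab})=\phi(yt_{ab}).
\]
So $t_{ba}$ is also neutral, and gives the same value at $x$. It remains to compare neutral maps $s=t_{ab}$ and $t=t_{cd}$ with $\{a,b\}\ne\{c,d\}$. Reversing either pair if necessary, we may assume that $a\notin\{c,d\}$ and $c\notin\{a,b\}$. Then $st=ts$, and since $xs,xt\in\partial A$ we obtain
\[
\phi(xs)=\phi(xst)=\phi(xts)=\phi(xt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_power}]
For $\phi\in\Z_2^X$ define $\wh\phi\in\Z_2^X$ by
\[
\wh\phi(x)=\begin{cases}
\phi(x)-\phi(x\iota)&\text{if }x\notin X\iota,\\
\phi(x)-\phi(xt)&\text{if $x\in X\iota$ and some $t$ is $(\phi,\supp(x))$-neutral,}\\
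\phi(x)&\text{otherwise.}
\end{cases}
\]
This is unambiguous by Lemma~\ref{lem_EZ}. List the points of $X\iota$ in increasing order of the size of their supports, followed by the remaining points of $X$. Then $\wh\phi(x)-\phi(x)$ depends only on the values of $\phi$ at points preceding $x$. So $\phi$ can be recovered from $\wh\phi$, and $\phi\mapsto\wh\phi$ is a permutation of $\Z_2^X$. We claim that for all $u\in\cT_n$,
\begin{equation}\label{eq_normal}
\wh{u\phi}(x)=\begin{cases}
\wh\phi(xg)&\text{if $x\in X\iota$ and $u$ agrees on $\supp(x)$ with some $g\in\cS_n$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This will prove the proposition. Indeed, it shows that the action on $\Z_2^X$ is isomorphic to one defined solely in terms of the subset $X\iota$, the supports and the action of $\cS_n$, and these data are the same for $X'$.

If $x\notin X\iota$ then $\wh{u\phi}(x)=\phi(xu)-\phi(x\iota u)=0$. So let $x\in X\iota$ and $A=\supp(x)$.

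Suppose that $u$ is not injective on $A$, say $au=bu$ for distinct $a,b\in A$. Then $t_{ab}u=u$, so $(u\phi)(yt_{ab})=(u\phi)(y)$ for every $y\in X$. Hence $t_{ab}$ is $(u\phi,A)$-neutral and $\wh{u\phi}(x)=0$.

Otherwise $u$ agrees on $A$ with some $g\in\cS_n$. The functions $u\phi$ and $g\phi$ then coincide on $\partial A\cup\{x\}$, so $\wh{u\phi}(x)=\wh{g\phi}(x)$. Now $g$ maps $\partial A$ onto $\partial(Ag)$, and $t_{ab}g=gt_{ag,bg}$. Thus $t_{ab}$ is $(g\phi,A)$-neutral exactly when $t_{ag,bg}$ is $(\phi,Ag)$-neutral, and $(g\phi)(xt_{ab})=\phi(xgt_{ag,bg})$. It follows that $\wh{g\phi}(x)=\wh\phi(xg)$, proving \eqref{eq_normal}.
\end{proof}

\begin{thm}\label{thm_Tn}
We have $\cT_n\in\cB$ for all $n\ge2$.
\end{thm}

\begin{proof}
Let $S,T\ge\cT_n$ be finite, and take $X,X'$ from Proposition~\ref{pro_bal}. Identifying $\Z_2^X$ with $\Z_2^{X'}$ by Proposition~\ref{pro_power}, we obtain faithful left actions of $S$ and $T$ on one finite set which agree on $\cT_n$. These are the required embeddings, into the finite semigroup of all transformations of that set composed from right to left.
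\end{proof}

\section{The existence and uniqueness of $\cT$ and $\cI$}\label{sec_limit}

We prove Theorems~\ref{main_sem} and~\ref{main_inv} together. For the first, a \emph{limit} is a full transformation limit semigroup and a \emph{base} is a member of $\cB$. For the second, all semigroups are inverse, a limit is a symmetric inverse limit semigroup and a base is a member of $\cA$. By Theorems~\ref{thm_In} and~\ref{thm_Tn}, in either case a limit is the union of a chain of bases. We say that $M$ satisfies (E) if it satisfies (E$_B$) for every base $B$.

\begin{lem}\label{lem_exist}
Some limit satisfies \emph{(E)}.
\end{lem}

\begin{proof}
Start with $M_1=\cT_2$ (respectively $\cI_2$), and suppose that $M_i$ has been constructed. Up to isomorphism there are only finitely many triples $(B,C,f)$ in which $B$ is a base, $B\le C$, $|C|\le i$ and $f:B\to M_i$ is an embedding. Since $B$ is a base, any finite semigroup containing $M_i$ can be enlarged to a finite semigroup in which $f$ extends to an embedding of $C$. Do this for each triple in turn. Then embed the result in a full transformation (respectively symmetric inverse) semigroup $M_{i+1}$ of larger degree than $M_i$. The limit $M=\bigcup_iM_i$ satisfies (E), since every triple $(B,C,f)$ with $f:B\to M$ is dealt with at some stage.
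\end{proof}

\begin{lem}\label{lem_bf}
Let $M$ and $M'$ be limits satisfying \emph{(E)}, and let $B\le M$ be a base. Every embedding $f:B\to M'$ extends to an isomorphism $M\to M'$.
\end{lem}

\begin{proof}
Write $M=\bigcup_iM_i$ and $M'=\bigcup_iM_i'$ as unions of chains of bases. We construct isomorphisms $f=f_0\subseteq f_1\subseteq\cdots$, each from a base in $M$ onto a base in $M'$. For even $k$, choose $i>k$ such that $M_i$ contains the domain of $f_k$, and use (E) to extend $f_k$ to an embedding $f_{k+1}:M_i\to M'$. For odd $k$, extend $f_k^{-1}$ in the same way to some $M_i'$ with $i>k$, and let $f_{k+1}$ be the inverse of the result. The union of the $f_k$ is an isomorphism from $M$ onto $M'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main_sem} and~\ref{main_inv}]
Let $M$ be the limit from Lemma~\ref{lem_exist}. Lemma~\ref{lem_bf}, with $M'=M$, shows that $M$ is maximally homogeneous. Now let $M'$ be any maximally homogeneous limit. It satisfies (E) by Proposition~\ref{pro_max}, and since it is universal the base $M_1\le M$ embeds in it. By Lemma~\ref{lem_bf} this embedding extends to an isomorphism $M\to M'$.
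\end{proof}

\begin{rmk}
The proof of uniqueness used only that $M'$ is universal, maximally homogeneous and the union of a countable chain of bases. So $\cT$ and $\cI$ are also characterised by these three properties, as in \cite[Lemmas~4.4 and~4.5]{DG}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CP} A.\,H. Clifford and G.\,B. Preston, \emph{The Algebraic Theory of Semigroups}, Vols.\ I and II, Amer. Math. Soc., Providence, 1961 and 1967.

\bibitem{DG} I. Dolinka and R.\,D. Gray, Universal locally finite maximally homogeneous semigroups and inverse semigroups, \emph{Forum Math.} \textbf{30} (2018), 947--971; arXiv:1704.00641.

\bibitem{EZ} S. Eilenberg and J.\,A. Zilber, Semi-simplicial complexes and singular homology, \emph{Ann. of Math. (2)} \textbf{51} (1950), 499--513.

\bibitem{PHall} P. Hall, Some constructions for locally finite groups, \emph{J. London Math. Soc.} \textbf{34} (1959), 305--319.

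\bibitem{H78} T.\,E. Hall, Representation extension and amalgamation for semigroups, \emph{Quart. J. Math. Oxford (2)} \textbf{29} (1978), 309--334.

\bibitem{H87} T.\,E. Hall, Finite inverse semigroups and amalgamation, in: \emph{Semigroups and Their Applications}, Reidel, Dordrecht, 1987, 51--56.

\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Howie} J.\,M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{Neumann} B.\,H. Neumann, An essay on free products of groups with amalgamations, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{246} (1954), 503--554.

\bibitem{OP} J. Okni\'nski and M.\,S. Putcha, Embedding finite semigroup amalgams, \emph{J. Austral. Math. Soc. Ser. A} \textbf{51} (1991), 489--496.

\bibitem{Shoji} K. Shoji, The full transformation semigroup of finite rank and amalgamation bases for finite semigroups, \emph{RIMS K\^oky\^uroku} \textbf{1915} (2014).

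\bibitem{Trnkova} V. Trnkov\'a, Some properties of set functors, \emph{Comment. Math. Univ. Carolinae} \textbf{10} (1969), 323--352.

\end{thebibliography}

\end{document}
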